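# From Fourier's law to 1/4-fractional diffusion for the disordered harmonic chain perturbed by a vanishing noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the unpinned harmonic chain with i.i.d. masses whose velocities are flipped at a small rate $\gamma$. We prove that its Green–Kubo conductivity is asymptotic to an explicit multiple of $\gamma^{-1/2}$. We then obtain the hydrodynamic limit and the equilibrium fluctuations of the energy on the space scale $N$, for rates $\gamma_N$ that may vanish arbitrarily fast. The limit is the heat equation if $N\gamma_N\to\infty$, the fractional equation $\partial_tT=-c(-\Delta)^{1/4}T$ if $N\gamma_N\to0$, and an interpolating nonlocal equation in between. The exponent $1/4$ is produced by Anderson localization.

## 1. Introduction

The normal modes of a harmonic chain with random masses are localized, and they never exchange energy. In a real solid, weak inelastic processes make them do so, and these are commonly modelled by an energy conserving noise. The physical question is therefore how transport emerges from localization when the noise is weak. We answer it for the unpinned chain with velocity flips.

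Without noise, the conductivity between two heat baths behaves like $N^{\pm1/2}$, depending on the boundary conditions [1, 10, 24]. In the isolated chain the temperature profile is frozen on every polynomial time scale [6].

With a noise of fixed strength, transport is diffusive. For equal masses the hydrodynamic limit is known [18], and the conductivity is $1/(4\gamma)$. For random masses, bounds on the Green–Kubo formula were obtained in [3, 11]. Erignoux and Simon [12] proved that the equilibrium fluctuations of a disordered chain with flips and exchanges follow a heat equation. Their coefficient is a variational expression whose dependence on the disorder is not explicit.

Less is known for weak noise. Bernardin and Huveneers [5] showed that the conductivity of the *pinned* disordered chain is of order $\gamma$. There the localization length is bounded. In the unpinned chain it diverges at low frequency. Dhar, Venkateshan and Lebowitz [11] studied this case numerically and heuristically. To our knowledge the prediction $\gamma^{-1/2}$ is theirs, and it has not been proved.

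Our results are the following.

- The conductivity is asymptotic to $c_\infty\sigma^{-1}\gamma^{-1/2}$, where $\sigma^2$ is the variance of the masses and $c_\infty$ is universal (Theorem 2.1).
- The energy satisfies a hydrodynamic limit in each of the three regimes of $N\gamma_N$, with no lower bound on $\gamma_N>0$ (Theorem 2.2).
- The equilibrium fluctuations converge to the corresponding Ornstein–Uhlenbeck processes (Theorem 2.3).

The mechanism is simple. A wave of frequency $k$ is localized on a length $k^{-2}$, and it loses its energy to other modes after a time $1/\gamma$. Energy thus makes jumps of length $\min(k^{-2},\gamma^{-1})$, with $k$ uniformly distributed near $0$. This is a truncated $\frac12$-stable flight. It differs from the $\frac32$-stable behaviour of ordered chains with a momentum conserving noise [4, 17].

The proof faces three obstacles:

1. The estimates available at fixed noise degenerate as $\gamma\to0$.
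2. At the relevant frequencies $k\asymp\sqrt\gamma$, localization and damping are of the same order.
3. When $N\gamma_N\to0$, the dynamics resolves arbitrarily small level spacings.

We reduce the dynamics to a network of long range conductances, in the spirit of [8, 11, 21]. Each conductance is an integral over frequencies of a Green function. We compute its scaling limit by a diffusion approximation that goes back to Berezinskii [2]; see [14, 19] for rigorous versions and for the decorrelation of distinct frequencies. The conductances turn out to be self-averaging, so an explicit flow replaces the corrector. The third obstacle is handled by monotonicity in $\gamma$, together with a localization bound that is uniform down to frequency zero.

Our limits hold in probability with respect to the masses, whose law is assumed to have a density. Anharmonic chains are not treated.

Section 2 contains the model and the statements. Sections 3 and 4 prove Theorems 2.2 and 2.3, assuming two propositions on the conductances. Section 5 is devoted to localization, and Sections 6 and 7 prove the two propositions. Section 8 deals with the Green–Kubo formula. Two technical lemmas are proved in the appendices.

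## 2. The disordered chain perturbed by a weak noise

### 2.1 Generator of the Markov process

The masses $(m_x)_{x\in\mathbb Z}$ are i.i.d., with law $\mathbb P$ and expectation $\mathbb E$. We assume that $m_0$ has a bounded density supported in $[m_-,m_+]\subset(0,\infty)$. We normalize $\mathbb Em_0=1$, and set $\mu_x=m_x-1$ and $\sigma^2=\mathbb E\mu_0^2$.

The momenta $p_x$ and the stretches $r_x$ evolve with the generator
$$
F\mapsto\sum_x\Big[(r_x-r_{x-1})\partial_{p_x}+\Big(\frac{p_{x+1}}{m_{x+1}}-\frac{p_x}{m_x}\Big)\partial_{r_x}\Big]F+\gamma\sum_x\big[F(p^x,r)-F(p,r)\big],
$$
where $p^x$ is obtained from $p$ by changing the sign of $p_x$.

Put $\eta=(p/\sqrt m,r)$. Between flips $\dot\eta=A\eta$, where
$$
A=\begin{pmatrix}0&-d^*\\ d&0\end{pmatrix},\qquad (df)_x=\frac{f_{x+1}}{\sqrt{m_{x+1}}}-\frac{f_x}{\sqrt{m_x}}.
$$
Let $\varsigma_t$ be the diagonal matrix of the signs produced by the flips up to time $t$. Then $\varsigma_t\eta(t)$ solves a linear equation with the bounded, antisymmetric, finite range matrix $\varsigma_tA\varsigma_t$. This constructs the dynamics as $\eta(t)=O_t\eta(0)$, with $O_t$ a random orthogonal matrix.

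In the *Gibbs state with temperatures* $(T_x)$, the coordinates of $\eta$ are independent centered Gaussians, with variance $T_x$ at site $x$. We write $\mathbf E$ for the expectation over the masses, the initial state and the flips.

### 2.2 Energy current

The energy $e_x=p_x^2/2m_x+r_x^2/2$ satisfies $\dot e_x=j_{x-1}-j_x$, with $j_x=-r_xp_{x+1}/m_{x+1}$. The Green–Kubo conductivity is
$$
D(\gamma)=\lim_{\lambda\downarrow0}\int_0^\infty e^{-\lambda t}\sum_x\mathbf E\big[j_x(t)j_0(0)\big]\,dt,\tag{2.1}
$$
computed at constant temperature $1$.

### 2.3 Main results

For $a\ge0$, let $(w_t)$ be the stationary diffusion on $(0,\infty)$ with generator
$$
\mathcal G_a=e^{w}\,\partial_w\,w(w+2a)e^{-w}\,\partial_w .
$$
Its marginal law is exponential with mean one. Let $w'$ be an independent variable with the same law. For $t\ge0$ set
$$
\mathsf p_a(\pm t)=E\Big[\frac{(w'+a)(w_t+a)}{w'+w_0+2a}\exp\Big(-\int_0^t(w_s+a)\,ds\Big)\Big].
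$$
This is a probability density on $\mathbb R$. The case $a=0$ corresponds to Gogolin's mean profile of a localized mode [16].

For $0\le\theta<\infty$ define the Lévy symbol
$$
\Lambda_\theta(\xi)=\frac2{\pi\sigma}\int_0^\infty\frac{db}{\sqrt b}\int_{\mathbb R}\big(1-\cos(\xi t/b)\big)\,\mathsf p_{2\theta/b}(t)\,dt .
$$
In particular,
$$
\Lambda_0(\xi)=\frac{c_0}\sigma|\xi|^{1/2},\qquad c_0=\sqrt{\frac8\pi}\int_{\mathbb R}|t|^{1/2}\mathsf p_0(t)\,dt .
$$
We also set
$$
\Lambda_\infty(\xi)=\frac{c_\infty}\sigma\xi^2,\qquad c_\infty=\frac1{\pi\sqrt8}\int_0^\infty\sqrt a\int_{\mathbb R}t^2\mathsf p_a(t)\,dt\,da .
$$
Both constants are positive and finite (Appendix B). We identify each symbol with the corresponding Fourier multiplier.

**Theorem 2.1 (Green–Kubo formula).** *The limit (2.1) exists, and*
$$\lim_{\gamma\to0}\sqrt\gamma\,D(\gamma)=c_\infty/\sigma .$$

Now let $\gamma=\gamma_N>0$ satisfy $\gamma_N\to0$ and $N\gamma_N\to\theta\in[0,\infty]$. Write $\Lambda=\Lambda_\theta$, and define the time scale
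$$
\tau_N=N^{1/2}/\gamma_N\quad\text{if }\theta<\infty,\qquad \tau_N=\gamma_N^{1/2}N^2\quad\text{if }\theta=\infty .
$$

**Theorem 2.2 (Hydrodynamic limit).** *Let $T_0\ge0$ be bounded and continuous, and start from the Gibbs state with temperatures $T_0(x/N)$. For every $t\ge0$ and $G\in C_c(\mathbb R)$,*
$$
\frac1N\sum_xG(x/N)\,e_x(t\tau_N)\longrightarrow\int G\,e^{-t\Lambda}T_0\,dy\qquad\text{in probability.}
$$

**Theorem 2.3 (Equilibrium fluctuations).** *Start from the Gibbs state at constant temperature $T$, and set*
$$
\mathcal Y^N_t(G)=N^{-1/2}\sum_xG(x/N)\big(e_x(t\tau_N)-T\big),\qquad G\in C_c(\mathbb R).
$$
*The finite dimensional distributions of $\mathcal Y^N$ converge to those of the centered Gaussian process with covariance $E[\mathcal Y_t(G)\mathcal Y_s(H)]=T^2\langle G,e^{-|t-s|\Lambda}H\rangle$.*

### 2.4 Notations and definitions

We write $\|\cdot\|$ for the $\ell^2$, $L^2$ and operator norms, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\nabla f_x=f_{x+1}-f_x$. For $G\in L^2(\mathbb R)$, let $G_N(x)$ be the average of $G$ over $[x/N,(x+1)/N]$. We put $\langle f,g\rangle_N=N^{-1}\sum f_xg_x$. The constants $c,C>0$ never depend on $N$ or $\gamma$.

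**Quadratic functions.** Let $P$ be the projection onto the first component of $\ell^2\oplus\ell^2$, and let $\Sigma=2P-1$. Put $\hat f=\operatorname{diag}(f,f)$, so that $\sum f_xe_x=\frac12\langle\eta,\hat f\eta\rangle$. Let $F_x$ be the matrix of the flip at $x$.

The generator maps $\langle\eta,B\eta\rangle$ to $\langle\eta,(\mathcal LB)\eta\rangle$, where
$$
\mathcal LB=[B,A]+\gamma\mathcal SB,\qquad \mathcal SB=\sum_x(F_xBF_x-B)=-2(PB+BP)+4\Pi B .
$$
Here $\Pi B$ is the diagonal part of $PBP$. The semigroup $e^{t\mathcal L}$ contracts $\|\cdot\|_2$.

**Conductances and Dirichlet form.** The operator $\Phi=d^*d$ has almost surely an orthonormal basis of real eigenvectors $\psi_i$, with eigenvalues $\omega_i^2$ and $0<\omega_i\le\bar k:=2/\sqrt{m_-}$. This classical fact is recalled in Section 5. We write $f_{ij}=\langle\psi_i,f\psi_j\rangle$.

For $k>0$, let $z$ be the square root of $k^2+2i\gamma k$ in the first quadrant, and let $g=(-\Delta-z^2m)^{-1}$. Then $(\Phi-z^2)^{-1}(x,y)=\sqrt{m_xm_y}\,g(x,y)$. For $I\subset(0,\infty)$ define
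$$
K^I(x,y)=\frac{4\gamma}\pi m_xm_y\int_I|k\,g(x,y)|^2\,dk,\qquad K=K^{(0,\infty)} .
$$
With $\mathsf g_\omega=(\omega^2-z^2)^{-1}$, residue calculus gives
$$
\frac{4\gamma}\pi\int_0^\infty k^2|\mathsf g_\omega|^2dk=\frac{4\gamma}\pi\int_0^\infty\omega^2|\mathsf g_\omega|^2dk=1,\qquad\frac{2\gamma}\pi\int_0^\infty k^2|\mathsf g_\omega\mathsf g_{\omega'}|^2dk=\frac1{Q(\omega,\omega')},\tag{2.2}
$$
where $Q(\omega,\omega')=(\omega^2-\omega'^2)^2+8\gamma^2(\omega^2+\omega'^2)$. Hence $K$ is a symmetric stochastic matrix.

Computing $\|[f,(\Phi-z^2)^{-1}]\|_2^2$ in the two bases, we get
$$
\frac12\sum_{x,y}K^I(x,y)(f_x-f_y)^2=\sum_{i,j}f_{ij}^2(\omega_i^2-\omega_j^2)^2\,\frac{2\gamma}\pi\int_Ik^2|\mathsf g_{\omega_i}\mathsf g_{\omega_j}|^2dk .\tag{2.3}
$$
In particular,
$$
\mathcal D_\gamma(f):=\langle f,(1-K)f\rangle=\sum_{i,j}f_{ij}^2\,\frac{(\omega_i^2-\omega_j^2)^2}{Q(\omega_i,\omega_j)} .\tag{2.4}
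$$
Thus $\mathcal D_\gamma$ increases as $\gamma$ decreases. Since $Q$ is bounded, for $\gamma\le1$ we also have
$$
c\|\nabla f\|^2\le\mathcal D_\gamma(f)\le\mathcal D_0(f):=\sum_{i\ne j}f_{ij}^2 .\tag{2.5}
$$

**Lemma 2.4.** *There is a linear map $f\mapsto\Gamma[f]$ from $\ell^2$ to symmetric matrices such that*
$$
\|\Gamma[f]\|_2^2\le2\|f\|^2,\qquad \Pi\Gamma[f]=P\widehat{Kf},\qquad\mathcal L\Gamma[f]=-4\gamma P\,\widehat{(1-K)f}.
$$

*Proof.* Let $U_t=e^{t(A-2\gamma P)}$ and $\Gamma[f]=4\gamma\int_0^\infty U_t^*P\hat fU_t\,dt$. We have $U_t^*=\Sigma U_t\Sigma$. The Laplace transform of $U_t(\delta_x,0)$ is $(s\phi,d\phi)$, where $\phi=(s^2+2\gamma s+\Phi)^{-1}\delta_x$. Plancherel's theorem and (2.2) give the second identity, and also $\operatorname{tr}\Gamma[\delta_x]=2$.

The matrices $\Gamma[\delta_x]$ are nonnegative. Their sum is at most $1$, because $\frac d{dt}U_t^*U_t=-4\gamma U_t^*PU_t$. Therefore
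$$\|\Gamma[f]\|_2^2\le\sum_{x,y}f_x^2\operatorname{tr}\big(\Gamma[\delta_x]\Gamma[\delta_y]\big)\le2\|f\|^2.$$
Finally, integrating $\frac d{dt}U_t^*P\hat fU_t$ gives $(\mathcal L-4\gamma\Pi)\Gamma[f]=-4\gamma P\hat f$. ∎

## 3. Macroscopic evolution of energy

### 3.1 Proof of Theorems 2.2 and 2.3

For a matrix depending on the masses, put $|B|_N^2=N^{-1}\mathbb E\|B\|_2^2$. The two theorems rest on the next two statements.

**Proposition 3.1.** *For $G\in L^2(\mathbb R)$ and $t\ge0$,*
$$\big|e^{t\tau_N\mathcal L}\hat G_N-\widehat{(e^{-t\Lambda}G)_N}\big|_N\to0 .$$

**Lemma 3.2.** *Let $f$ have finite support and let $h$ be bounded. Given the masses, $\operatorname{tr}(\hat fO_t\hat hO_t^*)$ has mean $\operatorname{tr}(\hat h\,e^{t\mathcal L}\hat f)$ and variance at most $4\|h\|_\infty^2\|f\|^2$.*

*Proof.* Let $B_s=e^{s\mathcal L}\hat f$. The process $\operatorname{tr}(B_{t-s}O_s\hat hO_s^*)$, $0\le s\le t$, is a martingale. The matrix $F_xBF_x-B$ has rank at most two. Hence a flip at $x$ produces a jump whose square is at most $2\|h\|_\infty^2\|F_xB_{t-s}F_x-B_{t-s}\|_2^2$. To conclude, integrate the identity
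$$\gamma\sum_x\|F_xB_sF_x-B_s\|_2^2=-\frac d{ds}\|B_s\|_2^2 .\qquad∎$$

In both theorems we may replace $G(x/N)$ by $G_N(x)$.

*Proof of Theorem 2.2.* Assume $G\ge0$. Given the masses and the flips, the empirical energy is a Gaussian quadratic form with variance $O(1/N)$. By Lemma 3.2 it is therefore, up to $o(1)$ in $L^2$, the integral of $T_0$ against the measure
$$\frac1{2N}\sum_x\operatorname{tr}\big(\hat\delta_x\,e^{t\tau_N\mathcal L}\hat G_N\big)\,\delta_{x/N}.$$
This measure is nonnegative and has mass $\int G$. By Proposition 3.1 it converges vaguely in probability to $(e^{-t\Lambda}G)\,dy$, which has the same mass. The convergence is thus weak. ∎

*Proof of Theorem 2.3.* Write
$$\sum_l\mathcal Y^N_{t_l}(G^l)=\tfrac12\big(\langle\eta(0),B\eta(0)\rangle-T\operatorname{tr}B\big),\qquad B=N^{-1/2}\sum_lO_{t_l\tau_N}^*\hat G^l_NO_{t_l\tau_N}.$$
We have $\|B\|\le CN^{-1/2}$ and $\|B\|_2\le C$. Given the masses and the flips, the characteristic function at $1$ is therefore $\exp(-T^2\|B\|_2^2/4+o(1))$. By Lemma 3.2 and Proposition 3.1, $\frac12\|B\|_2^2$ converges in probability to $\sum_{l,l'}\langle G^l,e^{-|t_l-t_{l'}|\Lambda}G^{l'}\rangle$. ∎

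### 3.2 Proof of Proposition 3.1

We use the following result, which is proved in Section 4.

**Proposition 3.3.** *Let $H\in C_c^\infty$, $G=(1+\Lambda)H$ and $f=\big(1+2\gamma\tau_N(1-K)\big)^{-1}G_N$. Then $\mathbb E\|f-H_N\|_N^2\to0$ and $N^{-1}\mathbb E\mathcal D_\gamma(H_N)\to0$.*

We also need the equipartition of kinetic and potential energy.

**Lemma 3.4.** *For $F\in L^2(\mathbb R)$ and $\varepsilon>0$, there are symmetric matrices $B_N$ such that $\sup_N|B_N|_N<\infty$ and $\limsup_N|\Sigma\hat F_N-[B_N,A]|_N\le\varepsilon$.*

*Proof.* We may assume $F\in C_c^\infty$. Take $B_N=-\int_0^S(1-s/S)\,e^{-sA}\Sigma\hat F_Ne^{sA}ds$. Then
$$\Sigma\hat F_N-[B_N,A]=S^{-1}\int_0^Se^{-sA}\Sigma\hat F_Ne^{sA}ds.$$
Now $e^{-sA}\Sigma=\Sigma e^{sA}$ and $|[\hat F_N,A]|_N\le C/N$. So the right side equals $\Sigma\hat F_N\Xi_S$ up to $O(S/N)$, where $\Xi_S=S^{-1}\int_0^Se^{2sA}ds$.

By stationarity, $|\hat F_N\Xi_S|_N^2\le\|F\|^2\,\mathbb E\|\hat\delta_0\Xi_S\|_2^2$. This vanishes as $S\to\infty$ by the mean ergodic theorem, since $A$ is injective. ∎

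Let $\mathcal R=(1-\tau_N\mathcal L)^{-1}$, which is a contraction. From $[B,A]=\mathcal LB-\gamma\mathcal SB$ we get $|\mathcal R[B,A]|_N\le(2/\tau_N+4\gamma)|B|_N$. Lemma 3.4 then gives
$$
|\mathcal R\,\Sigma\hat F_N|_N\to0\qquad\text{for all }F\in L^2.\tag{3.1}
$$

Next, Lemma 2.4 and the identity $1=2P-\Sigma$ give
$$\|\Gamma[H_N]-\hat H_N\|_2^2\le4\mathcal D_\gamma(H_N)+2\operatorname{tr}\big(\Gamma[H_N]\,\Sigma\hat H_N\big).$$
Lemma 2.4 also gives $|[\Gamma[H_N],A]|_N\le C\gamma$. By Lemma 3.4, the last trace therefore has expectation $o(N)$. Together with Proposition 3.3 this yields
$$
|\Gamma[f]-\hat H_N|_N\to0 .\tag{3.2}
$$

Finally, Lemma 2.4 gives $\tau_N\mathcal L\Gamma[f]=-(1+\Sigma)(\hat G_N-\hat f)$. Equivalently,
$$
\mathcal R\hat G_N=\Gamma[f]-\mathcal R\big(\Gamma[f]-\hat f\big)-\mathcal R\,\Sigma(\hat G_N-\hat f).
$$
By (3.1) and (3.2), $B_N:=\mathcal R\hat G_N$ satisfies $|B_N-\hat H_N|_N\to0$. Hence also $|\tau_N\mathcal LB_N+\widehat{(\Lambda H)_N}|_N\to0$.

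Since $C_c^\infty$ is a core for $\Lambda$, these two limits imply convergence of the contraction semigroups, by the Trotter–Kurtz theorem [13, Theorem 1.6.1]. ∎

## 4. Homogenization of the conductances

Define
$$
\mathcal K(X)=\frac1{\pi\sigma}\int_0^\infty\sqrt b\;\mathsf p_{2/b}(bX)\,db .
$$
By Appendix B, $\mathcal K$ is positive and continuous away from $0$, and $\mathcal K(X)\le C|X|^{-3/2}e^{-|X|}$. Changing variables, we find for $0<\theta<\infty$
$$
\Lambda_\theta(\xi)=2\sqrt\theta\int\big(1-\cos(\xi X/\theta)\big)\mathcal K(X)\,dX,\qquad\int X^2\mathcal K(X)\,dX=\frac{c_\infty}\sigma .\tag{4.1}
$$
The following two propositions are proved in Sections 6 and 7.

**Proposition 4.1.** *As $\gamma\to0$:*

*(i) $\displaystyle\gamma^{3/2}\sum_{x\neq0}x^2\,\big|\mathbb EK(0,x)-\gamma^{3/2}\mathcal K(\gamma x)\big|\to0$.*

*(ii) Fix $\delta>0$, and let $Z_x=m_0m_x\gamma^{3/2}\mathcal K(\gamma x)/K(0,x)$. Uniformly in $\delta\le\gamma|x|\le1/\delta$, we have $\mathbb EZ_x^2\le C_\delta$ and $\mathbb E(Z_x-1)_+\to0$.*

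**Proposition 4.2.** *For $H\in C_c^\infty$,*
$$\lim_{\theta\to0}\limsup_{N\to\infty}N^{-1/2}\,\mathbb E\big[\mathcal D_0(H_N)-\mathcal D_{\theta/N}(H_N)\big]=0 .$$

### 4.1 A family of flows

Partition $\mathbb R$ into consecutive intervals $I_x$ of lengths $m_x$, with $I_0=[0,m_0)$. Let $\mathcal K_\delta=\mathcal K\,\mathbf 1_{\delta\le|X|\le1/\delta}$. For a Lipschitz function $h$ and $n=0,1,2$, put
$$
\phi_n(x,y)=\gamma^{3/2}\int_{I_x}\!ds\int_{I_y}\!ds'\;\mathcal K_\delta\big(\gamma(s'-s)\big)\,\big(h(s')-h(s)\big)^n .
$$
The flow $\phi_1$ is antisymmetric. By the Cauchy–Schwarz inequality,
$$
\phi_1^2/K\le(1+\varepsilon_{xy})\,\phi_2,\qquad\varepsilon_{xy}:=\big(\phi_0(x,y)/K(x,y)-1\big)_+ .\tag{4.2}
$$
These quantities vanish unless $c\delta\le\gamma|x-y|\le C/\delta$. In that range, $\gamma(s'-s)-\gamma(y-x)\to0$ in probability, by the law of large numbers. Proposition 4.1(ii) and the continuity of $\mathcal K$ therefore give
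$$
\sup_{x,y}\mathbb E\,\varepsilon_{xy}\to0\qquad\text{as }\gamma\to0.\tag{4.3}
$$

### 4.2 Proof of Proposition 3.3

Let $\mathcal E_N=2\gamma\tau_NN^{-1}\mathcal D_\gamma$, and note that $\gamma\tau_N\to\infty$. We claim that
$$
\limsup\mathbb E\,\mathcal E_N(H_N)\le\langle H,\Lambda H\rangle.\tag{4.4}
$$
We also claim that, whenever $\mathbb E[\|f\|_N^2+\mathcal E_N(f)]$ is bounded,
$$
\liminf\mathbb E\big[\mathcal E_N(f)-2\langle f,(\Lambda H)_N\rangle_N\big]\ge-\langle H,\Lambda H\rangle .\tag{4.5}
$$
The function $f$ of the proposition minimizes $\|f\|_N^2+\mathcal E_N(f)-2\langle f,G_N\rangle_N$. Comparing it with $H_N$ gives
$$
\|f-H_N\|_N^2\le\big[\mathcal E_N(H_N)-2\langle H_N,(\Lambda H)_N\rangle_N\big]-\big[\mathcal E_N(f)-2\langle f,(\Lambda H)_N\rangle_N\big].
$$
So the two claims imply the proposition.

**The case $\theta>0$.** Here $\tau_N\asymp\gamma^{1/2}N^2$. By stationarity,
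$$\mathbb E\mathcal E_N(H_N)\le\gamma\tau_N\sum_x\mathbb EK(0,x)\,\|H(\cdot+x/N)-H\|^2.$$
By Proposition 4.1(i), replacing $\mathbb EK(0,x)$ by $\gamma^{3/2}\mathcal K(\gamma x)$ costs $o(1)$. The resulting Riemann sum converges to $\langle H,\Lambda H\rangle$ by (4.1). This proves (4.4).

For (4.5), take $h=H(\cdot/N)$ and use
$$\mathcal D_\gamma(f)\ge\sum_{x,y}\phi_1(x,y)(f_y-f_x)-\frac12\sum_{x,y}\frac{\phi_1(x,y)^2}{K(x,y)}.$$
Set
$$
F^N(y)=2\gamma^{3/2}\tau_N\int\big(H(y)-H(y+X/\gamma N)\big)\,\mathcal K_\delta(X)\,dX .
$$
As $N\to\infty$, $F^N$ converges in $L^2$ to a function $F\in C_c^\infty$. As $\delta\to0$, $F\to\Lambda H$ in $L^2$.

The function $\phi_2$ is at most $C_\delta\gamma^{3/2}(\gamma N)^{-2}$. It is supported in a deterministic set of at most $C_\delta N/\gamma$ pairs. So (4.2) and (4.3) give
$$
\mathbb E\mathcal E_N(f)\ge\frac2N\,\mathbb E\sum_xf_x\int_{I_x}F^N(s/N)\,ds-\langle H,F^N\rangle-o(1).
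$$
By the law of large numbers, the first term equals $2\mathbb E\langle f,mF_N\rangle_N+o(1)$.

It remains to remove the factor $m$. By (2.5), $\mathbb E\|\nabla f\|_N^2\le C/(\gamma\tau_N)\to0$. For fixed $n$ we may therefore replace $m_x$ by its average over $n$ consecutive sites. This average is $1+O(n^{-1/2})$ in $L^2$. Letting $N\to\infty$, then $n\to\infty$, then $\delta\to0$ proves (4.5).

**The case $\theta=0$.** Here $\mathcal E_N=2N^{-1/2}\mathcal D_\gamma$. For every $\theta'>0$ and all large $N$,
$$\mathcal D_{\theta'/N}\le\mathcal D_\gamma\le\mathcal D_0 .$$
Apply the previous case to the rate $\theta'/N$, and let $\theta'\to0$. By Appendix B, $\Lambda_{\theta'}H\to\Lambda_0H$ in $L^2$. The left inequality then gives (4.5). The right inequality and Proposition 4.2 give (4.4). ∎

## 5. Localization down to frequency zero

### 5.1 Transfer matrices

Consider a solution of $-\Delta q=z^2mq$. For small $z$, write $z=2\sin(\kappa/2)$ and $\epsilon=\tan(\kappa/2)$. Define the amplitudes $\alpha,\beta$ by
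$$q_x=\alpha_x+\beta_x,\qquad q_{x+1}=e^{i\kappa}\alpha_x+e^{-i\kappa}\beta_x.$$
The equation becomes
$$
\alpha_{x-1}=e^{-i\kappa}\big(\alpha_x-i\epsilon\mu_x(\alpha_x+\beta_x)\big),\qquad\beta_{x-1}=e^{i\kappa}\big(\beta_x+i\epsilon\mu_x(\alpha_x+\beta_x)\big).\tag{5.1}
$$

In the rest of this section $z=k\in(0,\bar k]$ is real. Let $v_x=(q_x,\nabla q_x/k)$, and let $M_n$ be the matrix sending $v_n$ to $v_0$. It has determinant one, and for $n\ge1$ it depends only on $m_1,\dots,m_n$. The next lemma is proved in Appendix A.

**Lemma 5.1.** *There is $s\in(0,1]$ such that, for all $k\in(0,\bar k]$, all $n\ge0$ and all unit vectors $v\in\mathbb R^2$,*
$$\mathbb E\max_{|x|\le n}\|M_x\|^2\le Ce^{Ck^2n},\qquad\mathbb E|M_nv|^{-s}\le Ce^{-ck^2n}.$$

In particular the Lyapunov exponent is positive. By Oseledets' theorem, for each $k$ there are almost surely solutions $q^\pm$ decaying exponentially at $\pm\infty$, unique up to a constant. Put $h_\pm=q^\pm_{\pm1}/q^\pm_0-1$. The variables $h_+$, $h_-$ and $m_0$ are independent. We use the same notation when $z^2$ is not real, and then
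$$
g(0,0)=-(h_++h_-+z^2m_0)^{-1}.\tag{5.2}
$$

### 5.2 The eigenfunction correlator

**Lemma 5.2.** *For every Borel set $I\subset(0,\bar k]$ and every $L\ge0$,*
$$\mathbb E\sum_{\omega_i\in I}\psi_i(0)^2\sum_{|x|\ge L}\psi_i(x)^2\le C\int_Ie^{-ck^2L}\,dk .$$

*Proof. (a) Averaging over $m_0$.* Let $\nu$ be the spectral measure of $\Phi^{1/2}$ at the site $0$. By (5.2), the integral $\int_{m_-}^{m_+}z^2g(0,0)\,dm_0$ is a logarithm whose imaginary part is at most $\pi$. Letting $z^2$ approach the real axis gives
$$\int_{m_-}^{m_+}\nu(dk)\,dm_0\le2m_+\frac{dk}k .$$
Hence the spectral measures are almost surely carried by frequencies at which every polynomially bounded solution decays exponentially. This is the usual proof that the spectrum is pure point [22, 23].

If $k$ is an eigenfrequency and $\psi_i(0)\neq0$, then $h_++h_-+k^2m_0=0$. Moreover $q=\psi_i/\sqrt m$ satisfies $\sum mq^2=k^{-2}\sum|\nabla q|^2=1$. Therefore
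$$\sum_{x\ge L}\psi_i(x)^2\le C\,t_L(k),\qquad t_L(k):=\frac{\sum_{x\ge L}|v_x|^2}{\sum_{x\ge0}|v_x|^2},$$
where $v$ is built from $q^+$. By symmetry, the quantity to be estimated is at most
$$
C\int_I\frac{dk}k\;\mathbb E\Big[t_L(k)\,\mathbf 1\big\{-h_+-h_-\in k^2[m_-,m_+]\big\}\Big].
$$
Since $h_-$ is independent of $(h_+,t_L)$, the next two steps complete the proof.

*(b) An interval of length $k^2m_-$ contains $h_-$ with probability at most $Ck$.* We count crossings, as in [15]. The sequence $\zeta_x=q^-_{x-1}/q^-_x-1$ is stationary on the projective line, and $\zeta_0=h_-$. To pass from $\zeta_x$ to $\zeta_{x+1}$, follow the flow $\dot\zeta=k^2$ for a time $m_x$, and then the flow $\dot\zeta=\zeta^2$ for a time $1$.

With $\zeta=k\tan\vartheta$, both flows satisfy $0\le\dot\vartheta\le k$. So in $n$ steps a given point $y$ is crossed at most $Ckn+1$ times. Each $x$ with $\zeta_x\in(y-k^2m_-,y)$ produces a crossing. Take expectations, divide by $n$, and let $n\to\infty$.

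*(c) We have $\mathbb E\,t_L(k)\le Ce^{-ck^2L}$.* Let $\ell=\lceil k^{-2}\rceil$. We may assume $L\ge\ell$. Let $W_j$ be the largest norm of a transfer matrix between $j\ell$ and a point of $[j\ell,(j+1)\ell]$.

The denominator of $t_L$ is at least $\ell\,W_0^{-4}|v_\ell|^2$. Since $t_L\le1$,
$$
t_L\le t_L^{s/2}\le\sum_{j\ge\lfloor L/\ell\rfloor}W_0^{2s}\,W_j^s\,\big(|v_{j\ell}|/|v_\ell|\big)^s .
$$
The variable $W_0$ depends only on $m_1,\dots,m_\ell$. The variable $W_j$ and the direction of $v_{j\ell}$ depend only on the masses beyond $j\ell$. By Lemma 5.1, the $j$-th term has expectation at most $Ce^{-cj}$. ∎

Define
$$V_i(f)=\sum_{j\ne i}f_{ij}^2=\frac12\sum_{x,y}\psi_i(x)^2\psi_i(y)^2(f_x-f_y)^2.$$
For deterministic $f\in\ell^2$, Lemma 5.2 and stationarity give
$$
\mathbb E\sum_{\omega_i\in I}V_i(f)\le C\int_I\min\big(\|f\|^2,\,k^{-4}\|\nabla f\|^2\big)\,dk .\tag{5.3}
$$
The case $L=0$ of the lemma says that $\mathbb E\nu$ has a bounded density.

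## 6. Scaling limit of the conductances

We return to $z^2=k^2+2i\gamma k$, so that $|z|^2\asymp k(k+\gamma)$ and $\operatorname{Im}z\asymp\min(\gamma,\sqrt{\gamma k})$. Fix $\rho>1$, and let $I_\rho=[\sqrt\gamma/\rho,\rho\sqrt\gamma]$.

### 6.1 The negligible frequencies

For $q=q^+$, put
$$\mathsf A_x=\sum_{y\ge x}|\nabla q_y|^2,\qquad\mathsf B_x=\sum_{y>x}m_y|q_y|^2,\qquad S_x=\mathsf A_x+|z|^2\mathsf B_x.$$
Summation by parts gives
$$
\bar q_x\nabla q_x=z^2\mathsf B_x-\mathsf A_x .\tag{6.1}
$$
Multiply by $\bar z$ and take imaginary parts. This gives $S_x\operatorname{Im}z\le|z||q_x||\nabla q_x|\le C(S_{x-1}-S_{x+1})$, and hence
$$
S_y\le Ce^{-c(y-x)\operatorname{Im}z}\,S_x\qquad\text{for }y\ge x.\tag{6.2}
$$

For $q=g(0,\cdot)$, the same computation on the whole line gives $S_0\operatorname{Im}z\le\operatorname{Im}(zg(0,0))$. The right side is, up to a bounded factor, a Poisson integral of the symmetrization of $\nu$. Its expectation is therefore bounded. Consequently
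$$
\sum_{|x|\ge L}\mathbb EK^I(0,x)\le C\int_I\frac{\operatorname{Im}z}\gamma\,e^{-cL\operatorname{Im}z}\,dk\qquad\text{for }L\ge1.\tag{6.3}
$$
In particular, the frequencies $k<\sqrt\gamma/\rho$ contribute at most $C(\gamma^{-3/2}/\rho+\gamma^{-1})$ to $\sum x^2\mathbb EK(0,x)$.

Next let $k_0=\rho\sqrt\gamma$ and $I=(k_0,\infty)$. In (2.3), separate the pairs with $\omega_i,\omega_j\le k_0/2$ from the others. This bounds the right side of (2.3) by
$$2\sum_{\omega_i>k_0/2}V_i(f)+C\gamma k_0^{-5}\sum_{\omega_i\le k_0/2}\|[f,\Phi]\psi_i\|^2.$$
By (5.3) and the bound on $\mathbb E\nu$, the expectation is at most $C(k_0^{-3}+\gamma k_0^{-4})\|\nabla f\|^2$. Take $f=H(\cdot/n)$ with $H\in C_c^\infty$, let $n\to\infty$, and use Fatou's lemma. We obtain $\sum x^2\mathbb EK^I(0,x)\le C(k_0^{-3}+\gamma k_0^{-4})$. Altogether,
$$
\limsup_{\gamma\to0}\gamma^{3/2}\sum_xx^2\,\mathbb E\big(K-K^{I_\rho}\big)(0,x)\le C/\rho .\tag{6.4}
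$$

### 6.2 Moments at the critical frequencies

Let $k=\mathsf k\sqrt\gamma\in I_\rho$, with $\gamma$ small. Constants may now depend on $\rho$. Each of $\kappa$, $\sin\kappa$ and $2\epsilon$ equals $k+i\gamma+O(\gamma^{3/2})$.

Let $\alpha,\beta$ be the amplitudes of $q^+$, and let $R_x=\beta_x/\alpha_x$. Let $R_-$ be the analogue of $R_0$ for the reflected left half-line. We have $\nabla q_x+z^2q_x/2=i\sin\kappa\,(\alpha_x-\beta_x)$. So (5.2) gives, for $x\ge0$,
$$
g(0,x)=\frac i{2\sin\kappa}\;\frac{(1+R_-)(1+R_x)\,\alpha_x/\alpha_0}{1-R_0R_--i\epsilon\mu_0(1+R_0)(1+R_-)} .\tag{6.5}
$$

**Lemma 6.1.** *For every $p\in\mathbb R$, $\mathbb E|k\,g(0,x)|^p$ is bounded uniformly in small $\gamma$, in $k\in I_\rho$, and in $\gamma x$ in a bounded set.*

*Proof.* We have $\operatorname{Im}(z^2/\sin\kappa)\ge c\gamma$ and $\operatorname{Im}(-1/\sin\kappa)\ge c\gamma/k^2$. By (6.1),
$$
|\alpha_x|^2-|\beta_x|^2\ge\operatorname{Im}\frac{\bar q_x\nabla q_x}{\sin\kappa}\ge c\gamma k^{-2}S_x\ge c\gamma\sum_{y>x}|\alpha_y|^2\ge c\frac{|\alpha_x|^2}{Y_x}.\tag{6.6}
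$$
Here $Y_x$ is the average of $|\alpha_x/\alpha_y|^2$ over $x<y\le x+1/\gamma$, and the last step is Jensen's inequality. In particular $1-|R_x|^2\ge c/Y_x$.

By (5.1),
$$|\alpha_{x-1}/\alpha_x|=e^{\operatorname{Im}\kappa}\,|1-i\epsilon\mu_x(1+R_x)|,$$
and $R_x$ depends only on the masses beyond $x$. Given these masses, the $p$-th moment of this ratio is $1+O(\gamma)$. Hence $\mathbb E|\alpha_0/\alpha_x|^p\le e^{C_p\gamma x}$ for every real $p$, and all positive moments of $Y_x$ are bounded.

By (5.2) and (6.6), $|kg(0,0)|\le CY_0$. Also $|q_x/q_0|\le CY_0|\alpha_x/\alpha_0|$. These two bounds treat $p>0$. For $p<0$, use (6.5), which gives $|kg(0,x)|\ge c(1-|R_-|)(1-|R_x|)|\alpha_x/\alpha_0|$. ∎

### 6.3 Diffusion approximation and self-averaging

**Lemma 6.2.** *Let $\gamma\to0$ and $\gamma x\to X>0$. With $b=\sigma^2\mathsf k^2/4$,*
$$
\int_{1/\rho}^\rho|k\,g(0,x)|^2\,d\mathsf k\longrightarrow\frac14\int_{1/\rho}^\rho b\,\mathsf p_{2/b}(bX)\,d\mathsf k\qquad\text{in }L^2(\mathbb P).
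$$

*Proof.* By (6.5) and the moment bounds,
$$
|kg(0,x)|^2=Z\,\big(1+|R_x|^2+2\operatorname{Re}R_x\big)+o(1),\qquad Z=\frac{|1+R_-|^2\,|\alpha_x/\alpha_0|^2}{4\,|1-R_0R_-|^2},\tag{6.7}
$$
in $L^2$. All positive moments of $Z$ are bounded.

*(a) Truncation.* Replace the masses beyond $n=\lfloor L/\gamma\rfloor$ by $1$, and denote the new quantities by a prime. Then $\beta'_n=0$. The Wronskian $\alpha\beta'-\beta\alpha'$ is constant on $[0,n]$. So (6.2) and (6.6) give
$$|R_x-R'_x|\le|\alpha_n/\alpha_x|\,|\alpha_n'/\alpha_x'|\le CY_n^{1/2}e^{-c(L-X)}.$$
The quantities $R_0$ and $\alpha_x/\alpha_0$ are continuous functions of $R_x$ and of the matrix sending $(\alpha_x,\beta_x)$ to $(\alpha_0,\beta_0)$. This matrix is tight. We may therefore start from $\beta_n=0$, and let $L\to\infty$ at the end.

*(b) The limiting equation.* Let $\kappa_0=\operatorname{Re}\kappa$, and write (5.1) for $\tilde\alpha_y=e^{-i\kappa_0y}\alpha_y$ and $\tilde\beta_y=e^{i\kappa_0y}\beta_y$. In the time $t=\gamma(n-y)$, this recursion is driven by the partial sums of
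$$\sqrt\gamma\,\mu_y/\sigma\qquad\text{and}\qquad i\sqrt\gamma\,\mu_ye^{2i\kappa_0y}/\sigma.$$
Consider two distinct values of $\mathsf k$. The phases appearing in the covariances oscillate at a speed of order $\sqrt\gamma$, over $1/\gamma$ sites, so they average out. The sums therefore converge to a real Brownian motion $W^0$, common to both values, and to one complex Brownian motion $W$ for each value. These three motions are independent, and $E|W_t|^2=t$.

By the convergence theorem for stochastic equations driven by martingales with vanishing jumps [20, Theorem 5.4], $(\tilde\alpha,\tilde\beta)$ converges, jointly for the two values, to the solution of
$$
d\alpha=\alpha\,dt+\sqrt b\,(-i\alpha\,dW^0+\beta\,d\bar W),\qquad d\beta=-\beta\,dt+\sqrt b\,(i\beta\,dW^0+\alpha\,dW),
$$
started from $(1,0)$.

Multiplying $\alpha$ by $e^{i\sqrt bW^0}$ and $\beta$ by $e^{-i\sqrt bW^0}$ removes $W^0$ from this system. It replaces $W$ by $\int e^{-2i\sqrt bW^0}dW$, and the two new motions are independent of each other and of $W^0$. The law is also invariant under constant rotations of $\beta$.

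Consequently, the paths $(|\alpha|,|\beta|)$ for the two values of $\mathsf k$ are independent. The two final phases of $\beta/\alpha$ are uniform, independent of each other, and independent of these paths. The same holds on the left half-line. Thus the two variables $Z(1+|R_x|^2)$ are asymptotically independent.

*(c) The mean.* Let $J=|\alpha|^2-|\beta|^2$ and $u=(|\alpha|^2+|\beta|^2)/J$. By Itô's formula, $dJ=2uJ\,dt$, and $u$ is a diffusion with generator
$$b\,\partial_u(u^2-1)\partial_u-2(u^2-1)\partial_u .$$
Put $a=2/b$. The process $w=a(u-1)$ has generator $b\,\mathcal G_a$, and $2u=b(w+a)$. This diffusion is reversible and positive recurrent, so it becomes stationary as $L\to\infty$.

Now index the process by the position. Average over the two phases, and use $|R|^2=(u-1)/(u+1)$. The mean of $Z(1+|R_x|^2)$ then converges to
$$
\frac12E\Big[\frac{u_-}{u_-+u_0}\,u_X\,e^{-2\int_0^Xu}\Big]=\frac b4\,\mathsf p_{2/b}(bX).
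$$
By (b), the integral over $\mathsf k$ of $Z(1+|R_x|^2)$ converges in $L^2$ to the stated limit.

*(d) The oscillating term.* We have $R_x=e^{-2i\kappa_0x}\tilde\beta_x/\tilde\alpha_x$ and $\kappa_0x=\mathsf k\sqrt\gamma\,x+o(1)$. Hence
$$\mathbb E\Big|\int ZR_x\,d\mathsf k\Big|^2=\iint e^{-2i(\mathsf k-\mathsf k')\sqrt\gamma\,x}\,\Theta_\gamma(\mathsf k,\mathsf k')\,d\mathsf k\,d\mathsf k',$$
where $\Theta_\gamma$ is bounded and converges pointwise off the diagonal, by (a) and (b). Since $\sqrt\gamma\,x\to\infty$, the Riemann–Lebesgue lemma shows that this term vanishes. ∎

### 6.4 Proof of Proposition 4.1

Let $\mathcal K^\rho(X)=\pi^{-1}\int_{1/\rho}^\rho b\,\mathsf p_{2/b}(bX)\,d\mathsf k$. Since $d\mathsf k=db/(\sigma\sqrt b)$, these functions increase to $\mathcal K$, locally uniformly away from $0$. By Lemma 6.2,
$$\gamma^{-3/2}K^{I_\rho}(0,x)-m_0m_x\mathcal K^\rho(\gamma x)\to0\quad\text{in }L^2,$$
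uniformly in $\delta\le\gamma|x|\le1/\delta$.

For (i), replace $K$ by $K^{I_\rho}$ using (6.4). The range $\gamma|x|<\delta$ contributes $O_\rho(\delta^3)$ to $\gamma^{3/2}\sum x^2\mathbb EK^{I_\rho}(0,x)$, by Lemma 6.1. The range $\gamma|x|>1/\delta$ contributes $O_\rho(e^{-c/\delta})$, by (6.3). Let $\gamma\to0$, then $\delta\to0$, then $\rho\to\infty$.

For (ii), use $K\ge K^{I_\rho}$. Jensen's inequality and Lemma 6.1 bound all positive moments of $\gamma^{3/2}/K^{I_\rho}(0,x)$. Let $\gamma\to0$ and then $\rho\to\infty$. ∎

## 7. Arbitrarily weak noise: proof of Proposition 4.2

Let $f=H_N$ and $\varepsilon=\sqrt\theta$. We have $\|f\|^2\le CN$ and $\|\nabla f\|^2\le C/N$. So (5.3) gives $\mathbb E\mathcal D_0(f)\le C\sqrt N$. By (2.4),
$$
\mathcal D_0(f)-\mathcal D_{\theta/N}(f)\le8\theta\,\mathcal D_0(f)+\sum_{i\ne j,\ |\omega_i-\omega_j|\le\varepsilon/N}f_{ij}^2 .\tag{7.1}
$$

Fix large numbers $\rho$, $L$ and $\Upsilon$. Cover $[\rho^{-1}N^{-1/2},\rho N^{-1/2}]$ by $O(\rho\sqrt N)$ windows $[k,k+1/N]$. Call a window *regular* if, at its left endpoint $k$, $\|M_x\|\le\Upsilon$ for all $|x|\le LN$. Call the mode $i$ *good* if:

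1. $\sqrt N\omega_i\in[1/\rho,\rho]$;
2. $\sum_{|x|>LN}\psi_i(x)^2\le1/4$;
3. $\omega_i$ lies in a regular window.

**Good modes are not close to each other.** Suppose that $i\neq j$ are good and $|\omega_i-\omega_j|\le\varepsilon/N$. In this paragraph constants depend on $\rho$, $L$ and $\Upsilon$. Let $k$ be the left endpoint of the regular window containing $\omega_i$. Form $v_x=(q_x,\nabla q_x/k)$ for each mode, with $q=\psi/\sqrt m$.

In these coordinates the one-step matrices are Lipschitz in the frequency. By Gronwall's lemma, the transfer matrices of the two modes on $[-LN,LN]$ are bounded, and they differ by at most $C\varepsilon$. Condition 2 and the bound $\sum_x|v_x|^2\le C$ then give $|v^i_0|\asymp|v^j_0|\asymp N^{-1/2}$.

The Wronskian identity gives
$$|\det(v_0^i,v_0^j)|=\frac{|\omega_i^2-\omega_j^2|}k\,\Big|\sum_{x>0}\psi_i(x)\psi_j(x)\Big|\le\frac{C\varepsilon}N .$$
So $|v_0^j-\lambda v_0^i|\le C\varepsilon N^{-1/2}$ for some bounded $\lambda$. Therefore $\psi_j-\lambda\psi_i$ has norm at most $C\varepsilon$ on $[-LN,LN]$.

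The scalar product of $\psi_i$ and $\psi_j$ over this box thus has modulus at least $3/4-C\varepsilon$. Over the complement it has modulus at most $1/4$. For small $\varepsilon$ this contradicts orthogonality.

**The other modes carry little weight.** For small $\theta$, the last sum in (7.1) is now at most $2\sum_{i\text{ not good}}V_i(f)$. We use $V_i(f)\le\sum_xf_x^2\psi_i(x)^2$ and estimate expectations.

The modes violating condition 1 contribute at most $C\sqrt N/\rho$, by (5.3).

The modes satisfying condition 1 and violating condition 2 contribute at most $C\rho\sqrt Ne^{-cL/\rho^2}$. This follows from Lemma 5.2, once $H$ is supported in $[-L/3,L/3]$.

For condition 3, evaluate $g$ at $\gamma=1/N$. Then
$$\sum_{\omega_i\in[k,k+1/N]}\psi_i(x)^2\le\frac CN\,|k\,g(x,x)| .$$
By Lemma 5.1, a window is irregular with probability at most $C_{\rho,L}/\Upsilon^2$. By Lemma 6.1 and the Cauchy–Schwarz inequality, the irregular windows contribute at most $C_{\rho,L}\sqrt N/\Upsilon$.

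Divide by $\sqrt N$. Let $N\to\infty$, $\theta\to0$, $\Upsilon\to\infty$, $L\to\infty$ and $\rho\to\infty$, in this order. ∎

This completes the proofs of Theorems 2.2 and 2.3.

## 8. Green–Kubo formula

### 8.1 Convergence and variational formula

The next statement is a version of the equivalence between velocity flips and self-consistent reservoirs observed in [11]. Its proof uses the parity argument of [7].

**Proposition 8.1.** *The limit (2.1) exists, and*
$$
D(\gamma)=\gamma\inf_\chi\mathbb E\sum_xK(0,x)\,(x+\chi_x-\chi_0)^2.
$$
*The infimum is over the sequences $\chi_x=\chi(m_{x+\cdot})$ with $\chi$ bounded and measurable.*

*Proof.* We work in the Hilbert space of matrices that depend covariantly on the masses. Its norm $|B|_\star^2$ is the expected trace of $B^*B$ per site.

Let $\mathsf J=[\hat X,A]$, where $X_x=x$. By Wick's formula, the integral in (2.1) equals $\frac12\langle\mathsf J,(\lambda-\mathcal L)^{-1}\mathsf J\rangle_\star$.

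Call a symmetric matrix *even* if it commutes with $\Sigma$, and *odd* if it anticommutes with $\Sigma$. The matrix $\mathsf J$ is odd. The map $[\,\cdot\,,A]$ is antisymmetric and exchanges the two parities. The map $\mathcal S$ preserves them, and equals $-2$ on odd matrices. Taking a Schur complement, we obtain
$$
\langle\mathsf J,(\lambda-\mathcal L)^{-1}\mathsf J\rangle_\star=\inf_{B\text{ even}}\Big\{\langle B,(\lambda-\gamma\mathcal S)B\rangle_\star+\frac{|\mathsf J+[B,A]|_\star^2}{\lambda+2\gamma}\Big\}.
$$
As $\lambda\downarrow0$, this converges to the same infimum with $\lambda=0$.

Write $d=V\Omega$, with $\Omega=\Phi^{1/2}$ and $V$ orthogonal. Let $\omega$ and $\omega'$ be the operators of left and right multiplication by $\Omega$. They are self-adjoint, injective, and commute.

Decompose $B=\hat\chi+\operatorname{diag}(B_1,VB_2V^*)$, and put $f=X+\chi$. Then $\langle B,-\mathcal SB\rangle_\star$ is the infimum of $4|B_1|_\star^2$ over such decompositions. Moreover,
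$$|\mathsf J+[B,A]|_\star^2=|Y|_\star^2+|Y^*|_\star^2,\qquad Y=V^*[f,d]+\omega'B_2-\omega B_1.$$
Rotate the pair $(Y,Y^*)$ into
$$(\omega^2+\omega'^2)^{-1/2}\,\big(\omega Y-\omega'Y^*,\ \omega'Y+\omega Y^*\big).$$
The second component can be made arbitrarily small by the choice of $B_2$. In the first, $\omega Y-\omega'Y^*=[f,\Phi]-(\omega^2-\omega'^2)B_1$. Minimizing over $B_1$ gives
$$2D(\gamma)=4\gamma\inf_\chi\big|Q(\omega,\omega')^{-1/2}[f,\Phi]\big|_\star^2 .$$
By (2.2), as in (2.3), this squared norm equals $\frac12\mathbb E\sum_xK(0,x)(f_x-f_0)^2$. ∎

### 8.2 Proof of Theorem 2.1

Take $\chi=0$. Proposition 4.1(i) and (4.1) give $\limsup\sqrt\gamma D(\gamma)\le c_\infty/\sigma$.

For the lower bound, use the flow of Section 4.1 with $h(s)=s$. It is covariant and antisymmetric, and $\sum_y\phi_1(x,y)=0$ because $\mathcal K_\delta$ is even. Hence $\mathbb E\sum_x\phi_1(0,x)(\chi_x-\chi_0)=0$ for every $\chi$. Proposition 8.1 then gives
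$$
\frac{D(\gamma)}\gamma\ge2\,\mathbb E\sum_xx\,\phi_1(0,x)-\mathbb E\sum_x\frac{\phi_1(0,x)^2}{K(0,x)} .
$$
By the law of large numbers, both $\mathbb E\sum x\phi_1(0,x)$ and $\mathbb E\sum\phi_2(0,x)$ equal $\gamma^{-3/2}\big(\int X^2\mathcal K_\delta+o(1)\big)$. With (4.2) and (4.3), we obtain $\liminf\sqrt\gamma D(\gamma)\ge\int X^2\mathcal K_\delta$. Let $\delta\to0$. ∎

## Appendix A. Proof of Lemma 5.1

**Small frequencies.** For small $k$ and a real solution, $\beta=\bar\alpha$ and $|v_x|\asymp|\alpha_x|$. After the rotation $e^{\mp i\kappa}$ is removed, the steps (5.1) are independent matrices of the form $1+O(k)$, with mean $1$. Their product is a martingale. Its squared Hilbert–Schmidt norm has expectation at most $2(1+Ck^2)^n$. Doob's inequality gives the first bound.

For the second bound we use the expansion of Pastur and Figotin [22]. Write $\beta_x/\alpha_x=e^{i\varphi}$, and let $\varphi'$ be the phase after one step. Averaging over $\mu_x$ in (5.1), we find
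$$
\mathbb E\Big|\frac{\alpha_{x-1}}{\alpha_x}\Big|^{-1}=1-\epsilon^2\sigma^2\Big(\frac14+\cos\varphi+\frac34\cos2\varphi\Big)+O(\epsilon^3).
$$
Moreover,
$$\varphi'=\varphi+4\epsilon+2\epsilon\mu_x(1+\cos\varphi)+O(\epsilon^2).$$
Let $u(\varphi)=1+\frac14\epsilon\sigma^2(\sin\varphi+\frac38\sin2\varphi)$. The oscillating terms cancel, and
$$
\mathbb E\,\frac{u(\varphi')}{|\alpha_{x-1}|}=\frac{u(\varphi)}{|\alpha_x|}\Big(1-\frac{\epsilon^2\sigma^2}4+O(\epsilon^3)\Big).
$$
Iterating proves the second bound with $s=1$, for $k$ below some $k_*>0$.

**The other frequencies.** For $k\in[k_*,\bar k]$ the first bound is trivial. The matrices $M_n$ are conjugate to Schrödinger transfer matrices with a bounded, non-constant i.i.d. potential. By Furstenberg's theorem, $n^{-1}\mathbb E\log|M_nv|$ converges to a positive limit, uniformly in unit vectors $v$ [9, Part A, Chapters II–III].

So for each $k$ there is $n$ such that $\mathbb E\log|M_nv|\ge1$, for all unit $v$ and all frequencies near $k$. A Taylor expansion gives $\mathbb E|M_nv|^{-s}\le1-s/2$ there, for small $s$. Iterate this bound, and cover $[k_*,\bar k]$ by finitely many such neighbourhoods. Jensen's inequality allows a common choice of $s$. ∎

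## Appendix B. The limiting kernel

**Lemma B.1.** *Each $\mathsf p_a$ is a positive continuous probability density, and*
$$\mathsf p_a(t)\le(2+a)\,e^{-(a+1/4)|t|}.$$
*Moreover $\mathsf p_a\to\mathsf p_0$ pointwise as $a\to0$.*

*Proof.* The derivative of the scale function of $\mathcal G_a$ is $e^w/(w(w+2a))$. It is integrable neither at $0$ nor at $\infty$, so the diffusion is recurrent on $(0,\infty)$. By symmetry between $w'$ and $w_0$,
$$\int_0^\infty\mathsf p_a(t)\,dt=E\,\frac{w'+a}{w'+w_0+2a}=\frac12 .$$

Let $f\in C_c^\infty(0,\infty)$, and take expectations under the exponential law. Expanding $E(wf'+f/2)^2\ge0$ and integrating by parts gives $Ew^2f'^2\ge E(\frac14-\frac w2)f^2$. Hence $-\mathcal G_a+w+a\ge a+\frac14$. The Feynman–Kac formula now gives
$$\mathsf p_a(t)\le\big(E(w+a)^2\big)^{1/2}e^{-(a+1/4)|t|}\le(2+a)\,e^{-(a+1/4)|t|}.$$

As $a\to0$, the coefficients of $\mathcal G_a$ converge locally uniformly on $(0,\infty)$, so the paths converge in law. The integrand defining $\mathsf p_a(t)$ is at most $w_t+a$, and is therefore uniformly integrable. This gives the continuity in $t$ and the convergence in $a$. ∎

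The lemma shows that $c_0$ and $c_\infty$ are finite. It also shows that $\mathcal K$ is continuous away from $0$, with $\mathcal K(X)\le C|X|^{-3/2}e^{-|X|}$.

The second moments of the $\mathsf p_a$ are uniformly bounded. So the integrand in $b$ defining $\Lambda_\theta(\xi)$ is at most $Cb^{-1/2}\min(1,\xi^2/b^2)$. Hence $\Lambda_\theta(\xi)\le C|\xi|^{1/2}$, and $\Lambda_\theta\to\Lambda_0$ pointwise as $\theta\to0$. The value of $c_0$ follows from $\int_0^\infty s^{-3/2}(1-\cos s)\,ds=\sqrt{2\pi}$.

## References

1. O. Ajanki and F. Huveneers, *Rigorous scaling law for the heat current in disordered harmonic chain*, Comm. Math. Phys. 301 (2011).
2. V. L. Berezinskii, *Kinetics of a quantum particle in a one-dimensional random potential*, Sov. Phys. JETP 38 (1974).
3. C. Bernardin, *Thermal conductivity for a noisy disordered harmonic chain*, J. Stat. Phys. 133 (2008).
4. C. Bernardin, P. Gonçalves, M. Jara, M. Sasada and M. Simon, *From normal diffusion to superdiffusion of energy in the evanescent flip noise limit*, J. Stat. Phys. 159 (2015).
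5. C. Bernardin and F. Huveneers, *Small perturbation of a disordered harmonic chain by a noise and an anharmonic potential*, Probab. Theory Related Fields 157 (2013).
6. C. Bernardin, F. Huveneers and S. Olla, *Hydrodynamic limit for a disordered harmonic chain*, Comm. Math. Phys. 365 (2019).
7. C. Bernardin and S. Olla, *Transport properties of a chain of anharmonic oscillators with random flip of velocities*, J. Stat. Phys. 145 (2011).
8. F. Bonetto, J. L. Lebowitz and J. Lukkarinen, *Fourier's law for a harmonic crystal with self-consistent stochastic reservoirs*, J. Stat. Phys. 116 (2004).
9. P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators*, Birkhäuser, 1985.
10. A. Casher and J. L. Lebowitz, *Heat flow in regular and disordered harmonic chains*, J. Math. Phys. 12 (1971).
11. A. Dhar, K. Venkateshan and J. L. Lebowitz, *Heat conduction in disordered harmonic lattices with energy-conserving noise*, Phys. Rev. E 83 (2011), 021108.
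12. C. Erignoux and M. Simon, *Equilibrium fluctuations for the disordered harmonic chain perturbed by an energy conserving noise*, arXiv:1402.3617.
13. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
14. J.-P. Fouque, J. Garnier, G. Papanicolaou and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media*, Springer, 2007.
15. H. L. Frisch and S. P. Lloyd, *Electron levels in a one-dimensional random lattice*, Phys. Rev. 120 (1960).
16. A. A. Gogolin, *Electron density distribution for localized states in a one-dimensional disordered system*, Sov. Phys. JETP 44 (1976).
17. M. Jara, T. Komorowski and S. Olla, *Superdiffusion of energy in a chain of harmonic oscillators with noise*, Comm. Math. Phys. 339 (2015).
18. T. Komorowski, S. Olla and M. Simon, *Macroscopic evolution of mechanical and thermal energy in a harmonic chain with random flip of velocities*, Kinet. Relat. Models 11 (2018); for the pinned chain, arXiv:2609.11229.
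19. E. Kritchevski, B. Valkó and B. Virág, *The scaling limit of the critical one-dimensional random Schrödinger operator*, Comm. Math. Phys. 314 (2012).
20. T. G. Kurtz and P. Protter, *Weak limit theorems for stochastic integrals and stochastic differential equations*, Ann. Probab. 19 (1991).
21. J. Lukkarinen, *Thermalization in harmonic particle chains with velocity flips*, J. Stat. Phys. 155 (2014).
22. L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators*, Springer, 1992.
23. B. Simon and T. Wolff, *Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians*, Comm. Pure Appl. Math. 39 (1986).
24. T. Verheggen, *Transmission coefficient and heat conduction of a harmonic chain with random masses*, Comm. Math. Phys. 68 (1979).
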